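\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\real}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\simplex}{\blacktriangle}
\newcommand{\eqopera}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\moduli}{\mathcal{M}_T(\vec f,\vec q)}
\newcommand{\morseprod}[1]{m_{#1}^{\mathrm{eMorse}}}

\begin{document}

\title[A short proof of the equivariant Fukaya conjecture]{A short proof of Fukaya's conjecture on the $S^1$-equivariant de Rham complex}
\author{Claude}
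\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma showed that the Witten deformation of the Getzler--Jones--Petrack $A_\infty$ structure converges to a count of gradient trees with jumping. We give a proof that uses one weighted energy estimate and Stokes' theorem, with no WKB expansion and no stationary phase. It also improves the error from $O(\lam^{-1/2})$ to $O(e^{-c\lam})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Witten \cite{witten} used a Morse function $f$ and a large parameter $\lam$ to deform the Laplacian of a closed oriented Riemannian manifold $M$. The eigenforms with small eigenvalue span a complex $\Omega^*_{f,<1}$, which the work of Helffer and Sj\"ostrand \cite{HS1,HS4} identifies with the Morse complex $CM_f^*$.

Homological perturbation turns the wedge product into $A_\infty$ operations on these small complexes. Fukaya \cite{fukaya} predicted that their limits as $\lam\to\infty$ count gradient trees. Chan, Leung and Ma \cite{CLM} proved this by constructing WKB expansions for Witten's Green operator along flow lines. Dang and Rivi\`ere \cite{DR} treated the binary product by a second method, based on anisotropic Sobolev spaces, for flows that are $C^1$-linearizable at the critical points.

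For a manifold with a circle action, Getzler, Jones and Petrack \cite{GJP} deformed the de Rham algebra to an $A_\infty$ algebra $\Omega^*(M)[[u]]$. Ma \cite{Ma} transferred this structure to operations $m_k(\lam)$ on the small complexes. Building on the expansions of \cite{HS4,CLM}, he showed that they converge, with error $O(\lam^{-1/2})$, to operations $\morseprod{k}$ that count gradient trees with jumping. We reprove his theorem with a smaller error.

\begin{theorem}[=Theorem \ref{thm:main}]
For a generic sequence of functions and each labeled ribbon $k$-tree $T$, there is $c>0$ such that, under Witten's identification,
$$
m_{k,T}(\lam)=\morseprod{k,T}+O(e^{-c\lam}).
$$
Hence $\lim_{\lam\to\infty}m_k(\lam)=\morseprod{k}$, and the $\morseprod{k}$ satisfy the $A_\infty$ relations.
\end{theorem}

Trees without jumps give Fukaya's original conjecture. Genericity includes the absence of rigid trees with an edge of length zero, which is tacit in \cite{Ma}; see Remark \ref{rem:conventions}.

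\subsection{The method}
The operation $m_{k,T}(\lam)$ has Witten's homotopy $H$ on each internal edge of $T$. We do not compute $H$. We show only that, up to exponentially small terms, it moves supports forward along the gradient flow $\varphi_s$. The elementary homotopy $h=\int_0^R\varphi_{-s}^*\iota_{\nabla f}\,ds$ does the same. The identity
$$
h-H=d(Hh)-(Hh)d+Ph-H\varphi_{-R}^*,
$$
where $P$ projects to the small complex, then allows us to replace $H$ by $h$. Every error term is carried by trees that are broken, too long, or on the boundary of the parameter space. For generic functions and large $R$ there are no such trees. After the inputs are likewise replaced by Thom forms, what remains is the usual integral for an intersection number.

\begin{remark}
The weighted estimate is Agmon's method as developed in \cite{HS1,HS4}. The flow homotopy comes from Harvey and Lawson \cite{HL}. Kontsevich and Soibelman \cite[Section 6]{KS} used a smoothed version of it to obtain gradient trees from the de Rham algebra; see also \cite{CLMY}. Our asymptotic support is a coarse form of a notion in \cite{scattering}. Stokes' formula is used in a related way, for small eigenvalues, in \cite{LNV}. What is added here is the comparison of $H$ with $h$ in cohomology with asymptotic supports.
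\end{remark}

Section \ref{sec:setting} recalls the two sets of operations and states the theorem. Section \ref{sec:proof} proves it, without using any lemma of \cite{Ma} or \cite{CLM}. Beyond textbook facts, the comparison relies only on the two results in Theorem \ref{thm:classical}, which underlie Witten's identification itself.

\section{Witten's deformation of the equivariant de Rham complex}\label{sec:setting}

Let $M$ be a closed oriented Riemannian manifold, which we may take connected. Let $\sigma_t$, $t\in\mathbb S^1=\real/\mathbb Z$, be a smooth action with generator $X$. The constructions in this section are those of \cite[Section 2]{Ma}.

\subsection{The equivariant de Rham category}
Put $\simplex_1=\mathbb S^1$ and $\simplex_l=\{0\le t_l\le\dots\le t_1\le1\}$ for $l\geq2$. Define $\mu(\alpha_2,\alpha_1)=(-1)^{|\alpha_2|+1}\alpha_2\wedge\alpha_1$ and
\begin{equation}\label{eqn:P}
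\eqopera_l(\alpha_l,\dots,\alpha_1)=\int_{\simplex_l}\big(\sigma_{t_l}^*\iota_X\alpha_l\wedge\dots\wedge\sigma_{t_1}^*\iota_X\alpha_1\big)\,dt_l\cdots dt_1 .
\end{equation}
By \cite[Theorem 1.7]{GJP}, the operations $d+u\eqopera_1$, $\mu+u\eqopera_2$ and $u\eqopera_l$ for $l\ge3$ satisfy the $A_\infty$ relations on $\Omega^*(M)[[u]]$. We regard them as the compositions of a category whose objects are smooth functions $f_i$, and we write $f_{ij}=f_j-f_i$.

\subsection{Homological perturbation}
For a function $f$, let $d_f^*=d^*+2\lam\iota_{\nabla f}$ be the adjoint of $d$ for the measure $e^{-2\lam f}\vol$. The Witten Laplacian is
$$
\Delta_f=dd_f^*+d_f^*d=\Delta+2\lam\mathcal L_{\nabla f}.
$$
Let $P$ be its spectral projection for $[0,1)$, with image $\Omega^*_{f,<1}$. Let $G$ be zero on this image and $\Delta_f^{-1}$ on $\ker P$, and put $H=d_f^*G$. Then
\begin{equation}\label{eqn:homotopy}
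dP=Pd,\qquad dH+Hd=1-P .
\end{equation}

\begin{definition}
A \emph{labeled ribbon $k$-tree} $T$ is a directed planar tree with $k$ incoming edges and one outgoing edge. Each vertex $v$ has one output and $\nu(v)\geq1$ inputs, and is labeled $1$ or $u$. The label $1$ requires $\nu(v)=2$. Free ends are not counted as vertices, and a single edge without vertices is allowed.
\end{definition}

The regions between the edges are numbered $0,\dots,k$. Given $\vec f=(f_0,\dots,f_k)$, an edge $e$ between regions $i<j$ carries $f_e=f_{ij}$. Thus the incoming edges carry $f_{(k-1)k},\dots,f_{01}$, and the outgoing edge, which leaves the \emph{root} vertex, carries $f_{0k}$. Let $E(T)$ be the set of internal edges and $n_T$ the number of labels $u$. For a vertex labeled $u$ put $\mu_v=\eqopera_{\nu(v)}$ and $\simplex_v=\simplex_{\nu(v)}$. For a vertex labeled $1$ put $\mu_v=\mu$ and $\simplex_v=\{(0,0)\}$, a point with empty boundary.

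\begin{definition}
The operation
$$
m_{k,T}(\lam):\Omega^*_{f_{(k-1)k},<1}\otimes\dots\otimes\Omega^*_{f_{01},<1}\to\Omega^*_{f_{0k},<1}
$$
applies $\mu_v$ at each vertex $v$, the operator $H$ of $f_e$ on each internal edge $e$, and the projection $P$ of $f_{0k}$ on the outgoing edge. For the tree without vertices it is $d$.
\end{definition}

By the homological perturbation lemma \cite{KS}, the sums
\begin{equation}\label{eqn:sum}
m_k(\lam)=\sum_T(-1)^{|E(T)|}u^{n_T}m_{k,T}(\lam)
\end{equation}
satisfy the $A_\infty$ relations.\footnote{The factor $(-1)^{|E(T)|}$ goes with the convention \eqref{eqn:homotopy} and is not displayed in \cite{Ma}. Convergence is proved tree by tree, so it holds with or without this factor.} Each power of $u$ involves finitely many trees.

\subsection{Relation with gradient trees with jumping}
Let $f$ be Morse--Smale and let $\varphi_s$ be the flow of $\nabla f$. For $p\in\Crit(f)$, let $V_p^+$ and $V_p^-$ consist of the points that tend to $p$ as $s\to-\infty$ and as $s\to+\infty$ respectively. These are embedded cells, and the Morse index is $\deg p=\dim V_p^-=\operatorname{codim}V_p^+$. Choose a conormal volume element $\vol_p$ along $V_p^+$; it orients $V_p^-$. Witten's identification is
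$$
\Phi:\Omega^*_{f,<1}\to CM_f^*,\qquad \Phi(\alpha)=\sum_{p\in\Crit(f)}\Big(\int_{V_p^-}\alpha\Big)\,p .
$$
It is invertible for large $\lam$ (we reprove this in Lemma \ref{lem:input}), and we put $\phi=\Phi^{-1}$.

Suppose that all $f_{ij}$, $i<j$, are Morse--Smale and that $T$ has a vertex. Fix critical points $\vec q=(q_{(k-1)k},\dots,q_{01},q_{0k})$ of the functions on the external edges, and put
$$
\mathbf S(T)=\prod_v\simplex_v\times[0,\infty)^{E(T)} .
$$
A point $(t,\ell)\in\mathbf S(T)$ and a position for the root determine a position $x_v\in M$ for every vertex, by working backwards. The $j$-th input $e$ of $v$ ends at $b_e=\sigma_{t_{v,j}}(x_v)$. If $e$ is internal, its initial vertex is placed at $a_e=\varphi_{-\ell_e}(b_e)$, using the flow of $f_e$. The endpoints $b_e$ of the $k$ incoming edges define a map
$$
\ev:\mathbf S(T)\times V^-_{q_{0k}}\to M^k .
$$

\begin{definition}\label{def:generic}
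The space of \emph{gradient trees with jumping} is
$$
\moduli=\ev^{-1}\big(V^+_{q_{(k-1)k}}\times\dots\times V^+_{q_{01}}\big).
$$
Its expected dimension is $\delta(T,\vec q)=\dim\mathbf S(T)+\deg q_{0k}-\sum_i\deg q_{i(i+1)}$.

We call $\vec f$ \emph{generic} if the following holds for $\vec f$ and its subsequences, and for all $T$ and $\vec q$. If $\delta<0$, this space is empty. If $\delta=0$, it is cut out transversally and has no point over $\partial\mathbf S(T)$.
\end{definition}

Both requirements follow from transversality on all strata of $\mathbf S(T)$.

\begin{definition}\label{def:sign}
Let $\vec f$ be generic, $\delta(T,\vec q)=0$ and $\Gamma\in\moduli$. Start with the covectors $\vol_{q_{i(i+1)}}$ at the ends of the incoming edges of $\Gamma$, and apply
\begin{enumerate}
\item $\mu$ at each vertex labeled $1$;
\item the integrand of \eqref{eqn:P}, evaluated at $t_v$, at each vertex $v$ labeled $u$;
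\item $\varphi_{-\ell_e}^*\iota_{\nabla f_e}$ along each internal edge $e$.
\end{enumerate}
Let $\sgn\Gamma$ be the sign of the resulting covector at the root on the oriented manifold $V^-_{q_{0k}}$. Put
$$
\morseprod{k,T}(q_{(k-1)k},\dots,q_{01})=\sum_{q_{0k}:\ \delta(T,\vec q)=0}\ \ \sum_{\Gamma\in\moduli}(\sgn\Gamma)\,q_{0k}.
$$
For the tree without vertices we take the Morse differential: a flow line from $q$ to $p$, with $\deg p=\deg q+1$, has the sign of $-df\wedge\vol_q$ on $V_p^-$. Finally, $\morseprod{k}$ is the sum over $T$ as in \eqref{eqn:sum}.
\end{definition}

We shall see that these covectors are nonzero on $V^-_{q_{0k}}$ and that the counts are finite.

\begin{remark}\label{rem:conventions}
We have made two conventions of \cite{Ma} explicit.

First, $\partial\mathbf S(T)$ includes the faces $\ell_e=0$. They are not listed in \cite[Definition 2.8]{Ma}, but the proof there needs them excluded too. It takes from genericity, after \cite[Example 3.16]{Ma}, that every generalized flow tree is an actual one with positive edge lengths. This property, with transversality and interior jump parameters, is Lemma \ref{lem:trees} below, and it is all that we use.

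Second, the contraction $\iota_{\nabla f_e}$ in rule (3) is not printed in \cite[Definition 2.9]{Ma}, but the degrees require it. The sign of the Morse differential is the one that makes $\Phi$ a chain map, as in \cite[Theorem 3.1]{Ma}.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\vec f=(f_0,\dots,f_k)$ be generic and let $T$ be a labeled ribbon $k$-tree. There is $c>0$ such that, for all $q_{i(i+1)}\in\Crit(f_{i(i+1)})$,
$$
\Phi\big(m_{k,T}(\lam)(\phi(q_{(k-1)k}),\dots,\phi(q_{01}))\big)=\morseprod{k,T}(q_{(k-1)k},\dots,q_{01})+O(e^{-c\lam}).
$$
Consequently the $\morseprod{k}$ satisfy the $A_\infty$ relations on generic sequences.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout, $\lam$ is large, and $\|\cdot\|$ is the unweighted $L^2$ norm. Until Section \ref{sec:computation}, $f$ is a single Morse--Smale function.

\subsection{Analytic results}

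\begin{theorem}\label{thm:classical}
\textup{(1)} \textup{(\cite[Section 1]{HS4})} There is $a>0$ such that, for large $\lam$, the operator $\Delta_f$ has no spectrum in $[1,2a\lam]$, and $\dim\Omega^r_{f,<1}$ is the number of critical points of index $r$.

\textup{(2)} \textup{(\cite{laudenbach,HL} for metrics that are standard near $\Crit(f)$, \cite{minervini} in general)} Each $V_p^-$ has finite volume.
\end{theorem}

Part (2) is what makes the integrals defining $\Phi$ converge.

Write $x\preceq y$ if a flow line, possibly broken or constant, leads from $x$ to $y$. This is a partial order, and $x\preceq y$ means that
\begin{equation}\label{eqn:order}
y=\varphi_s(x)\text{ for some }s\ge0,\quad\text{or}\quad x\in V_p^-,\ y\in V_{p'}^+\text{ for some }p\preceq p'.
\end{equation}
In particular, the only points between $x\in V_p^-$ and $p$ are $p$ and the forward orbit of $x$, and likewise for $V_p^+$ with time reversed. By the Morse--Smale condition, distinct critical points $p\preceq p'$ have $\deg p<\deg p'$. For $K\subset M$ put
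$$
J^+(K)=\{y: x\preceq y\text{ for some }x\in K\},\qquad J^-(K)=\{y: y\preceq x\text{ for some }x\in K\}.
$$
Let $\dist_f$ be the Agmon distance, for which a path $\gamma$ has length $\int|df||\dot\gamma|$.

\begin{lemma}[{cf.\ \cite[Appendix 2]{HS4}}]\label{lem:distance}
The continuous function $\rho(x,y)=\dist_f(x,y)+f(x)-f(y)$ is nonnegative and vanishes exactly when $x\preceq y$. In particular $\preceq$ is a closed relation.
\end{lemma}

\begin{proof}
A path from $x$ to $y$ has length at least $f(y)-f(x)$. Equality holds exactly when its velocity is a nonnegative multiple of $\nabla f$ off $\Crit(f)$. As $\Crit(f)$ is finite, $(M,\dist_f)$ is a compact length space with the usual topology, so a shortest path exists. It is injective, hence meets $\Crit(f)$ finitely often, and elsewhere it is a smooth geodesic. If $\rho(x,y)=0$, it is therefore a possibly broken flow line.
\end{proof}

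The next lemma is the only estimate in the proof.

\begin{lemma}\label{lem:agmon}
Let $\psi$ be a smooth real function, locally constant near $\Crit(f)$, with $|d\psi|<|df|$ off $\Crit(f)$. Let $N$ be a neighborhood of $\Crit(f)$, and put $\|\alpha\|_\psi=\|e^{\lam(\psi-f)}\alpha\|$. There is $C$ such that, for large $\lam$, all $|z|=a\lam$ and all forms $\alpha$,
$$
\|(z-\Delta_f)^{-1}\alpha\|_\psi\le C\lam^{-1}\|\alpha\|_\psi,\qquad \|P\alpha\|_\psi\le2\|1_NP\alpha\|_\psi .
$$
\end{lemma}

\begin{proof}
The operator $L=e^{-\lam f}\Delta_fe^{\lam f}$ is self-adjoint on $L^2$. It equals $\nabla^*\nabla+\lam^2|df|^2$ plus a bundle endomorphism of size $O(\lam)$. For $L_\psi=e^{\lam\psi}Le^{-\lam\psi}$, integration by parts gives
$$
\operatorname{Re}\langle L_\psi v,v\rangle=\|\nabla v\|^2+\lam^2\int_M(|df|^2-|d\psi|^2)|v|^2+O(\lam)\|v\|^2 .
$$
Take a cutoff $0\le\chi\le1$ that equals $1$ near $\Crit(f)$ and is supported in an open subset of $N$ on which $d\psi=0$. The function $|df|^2-|d\psi|^2$ has a positive lower bound on $\supp(1-\chi)$. So if $\|L_\psi v\|=O(\lam)\|v\|$, then $\|(1-\chi)v\|=O(\lam^{-1/2})\|v\|$, and
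\begin{equation}\label{eqn:energy}
\|\nabla v\|=O(\lam^{1/2})\|v\|,\qquad \|v\|\le2\|\chi v\| .
\end{equation}

The first claim says that $\lam\|v\|\le C\|g\|$ when $g=(z-L_\psi)v$. We may assume $\|g\|\le\lam\|v\|$, so that \eqref{eqn:energy} applies. Since $L_\psi=L$ near $\supp\chi$, we have $(z-L)\chi v=\chi g-[\nabla^*\nabla,\chi]v$. The distance from $z$ to the spectrum of $L$ is at least $a\lam/2$. Hence
$$
\tfrac14a\lam\|v\|\le\tfrac12a\lam\|\chi v\|\le\|g\|+O(\lam^{1/2})\|v\|,
$$
and the last term is absorbed on the left.

For $\beta=P\alpha$ we have $\Delta_f\beta=\frac1{2\pi i}\oint_{|z|=a\lam}z(z-\Delta_f)^{-1}\beta\,dz$. The first claim gives $\|\Delta_f\beta\|_\psi=O(\lam)\|\beta\|_\psi$. So \eqref{eqn:energy} applies to $v=e^{\lam(\psi-f)}\beta$, which proves the second claim.
\end{proof}

\subsection{A priori control of supports}

A function of $\lam$ is \emph{subexponential} if it is $O(e^{\epsilon\lam})$ for every $\epsilon>0$. It is \emph{exponentially small} if it is $O(e^{-c\lam})$ for some $c>0$.

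\begin{definition}
A family $\alpha=(\alpha_\lam)$ of smooth forms is \emph{moderate} if each of its $C^j$ norms is subexponential. Its \emph{asymptotic support} $\Sigma(\alpha)$ is the closed set of points with no neighborhood on which $\sup|\alpha_\lam|$ is exponentially small. For any subset $Z\subset M$, let $\A_Z$ be the space of moderate families with $\Sigma(\alpha)\subset Z$.
\end{definition}

A moderate family is uniformly exponentially small on each compact set disjoint from its asymptotic support. In the definition of $\Sigma$ one may equally use local $L^2$ norms or local $C^j$ norms. This follows from $\|\chi\alpha\|_{H^s}^2\le\|\chi\alpha\|\,\|\chi\alpha\|_{H^{2s}}$, for a cutoff $\chi$, and Sobolev embedding. In particular $d$ and $d_f^*$ preserve $\A_Z$. Asymptotic supports obey the same inclusions as ordinary supports under wedge products, pullbacks, and integration over a compact space of parameters.

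\begin{lemma}\label{lem:support}
If $\alpha$ is moderate, then so are $H\alpha$ and $P\alpha$, and
$$
\Sigma(H\alpha)\subset J^+(\Sigma(\alpha)),\qquad \Sigma(P\alpha)\subset J^+\big(\Crit(f)\cap J^+(\Sigma(\alpha))\big).
$$
\end{lemma}

\begin{proof}
For a compact set $K$ and $c>0$, put $w=\min\{c,\inf_{x\in K}\rho(x,\cdot)\}$. Then $w+f$ is $1$-Lipschitz for $\dist_f$, being an infimum of such functions. It is therefore a uniform limit of functions $\psi$ as in Lemma \ref{lem:agmon}. To obtain these, multiply it by $1-\epsilon$. Then compose with a $1$-Lipschitz map $\real\to\real$ that is $\epsilon$-close to the identity and locally constant near the finitely many values taken on $\Crit(f)$. Finally, mollify. Lemma \ref{lem:agmon} now gives:
\begin{enumerate}
\item[(i)] if $\|e^{\lam w}\alpha\|$ is subexponential, so is $\sup_{|z|=a\lam}\|e^{\lam w}(z-\Delta_f)^{-1}\alpha\|$;
\item[(ii)] if $\|1_Ne^{\lam w}P\alpha\|$ is subexponential, so is $\|e^{\lam w}P\alpha\|$.
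\end{enumerate}

Put $\beta_z=(z-\Delta_f)^{-1}\alpha$, so that
$$
P\alpha=\frac1{2\pi i}\oint_{|z|=a\lam}\beta_z\,dz,\qquad G\alpha=-\frac1{2\pi i}\oint_{|z|=a\lam}\beta_z\,\frac{dz}z .
$$
Taking $K=M$, hence $w=0$, shows that $\|\beta_z\|$ is subexponential. Elliptic regularity for $\Delta\beta_z=z\beta_z-2\lam\mathcal L_{\nabla f}\beta_z-\alpha$ gives
$$
\|\beta_z\|_{H^{s+1}}\le C_s\big(\lam\|\beta_z\|_{H^s}+\|\alpha\|_{H^{s-1}}\big).
$$
By induction $\beta_z$ is moderate, uniformly in $z$. So $P\alpha$, $G\alpha$ and $H\alpha$ are moderate.

Let $y\notin J^+(\Sigma(\alpha))$. Take for $K$ a compact neighborhood of $\Sigma(\alpha)$ disjoint from the closed set $J^-(y)$, and take $c$ with $\alpha=O(e^{-c\lam})$ off $K$. Since $w=0$ on $K$ and $w\le c$, (i) applies. Since $w(y)>0$ by Lemma \ref{lem:distance}, the forms $P\alpha$ and $G\alpha$, and hence $H\alpha$, are exponentially small near $y$.

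It remains to show that $\Sigma(P\alpha)\subset J^+(F)$, where $F=\Crit(f)\cap\Sigma(P\alpha)$. For $y\notin J^+(F)$, take a compact neighborhood $K$ of $F$ disjoint from $J^-(y)$. Choose $N$ and $c$ with $P\alpha=O(e^{-c\lam})$ on $N\setminus K$. Then (ii) applies, and again $w(y)>0$.
\end{proof}

\subsection{Relative cohomology method}

\begin{definition}
Let $B\subset Z\subset M$. We write \emph{$\alpha\sim\alpha'$ on $(Z,B)$} if $\alpha,\alpha'\in\A_Z$ are cohomologous cocycles of the complex $\A_Z/\A_B$. That is, $d\alpha,d\alpha'\in\A_B$ and $\alpha-\alpha'\in d\A_Z+\A_B$.
\end{definition}

In the application, $Z$ will be the set of points reached by a part of the tree, and $B$ the set reached in a degenerate way. We treat vertices, internal edges, the outgoing edge and the incoming edges in turn. All forms are homogeneous.

\begin{lemma}[Vertices]\label{lem:vertex}
Let $v$ be a vertex with $l$ inputs, and let $\alpha_j\sim\alpha_j'$ on $(Z_j,B_j)$ for $1\le j\le l$. Let $Z$ be the set of $x$ for which some $t\in\simplex_v$ has $\sigma_{t_j}(x)\in Z_j$ for all $j$. Let $B$ be the set of $x$ for which such a $t$ can be chosen with $t\in\partial\simplex_v$, or with $\sigma_{t_j}(x)\in B_j$ for some $j$. Then
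$$
\mu_v(\alpha_l,\dots,\alpha_1)\sim\mu_v(\alpha_l',\dots,\alpha_1')\quad\text{on }(Z,B).
$$
\end{lemma}

\begin{proof}
Up to a sign depending on degrees, $\mu_v$ pulls back $\alpha_l\times\dots\times\alpha_1$ by $(t,x)\mapsto(\sigma_{t_l}x,\dots,\sigma_{t_1}x)$ and integrates over $\simplex_v$. So it induces a multilinear map from the complexes $\A_{Z_j}/\A_{B_j}$ to $\A_Z/\A_B$. By Stokes' theorem, $d\mu_v(\alpha_l,\dots,\alpha_1)$ equals $\sum_j\pm\mu_v(\dots,d\alpha_j,\dots)$ plus an integral over $\partial\simplex_v$. That integral lies in $\A_B$, so the map descends to cohomology.
\end{proof}

For $R>0$ put $h=\int_0^R\varphi_{-s}^*\iota_{\nabla f}\,ds$ and $Q=\varphi_{-R}^*$. Cartan's formula gives $dh+hd=1-Q$.

\begin{lemma}[Internal edges]\label{lem:edge}
If $\alpha\sim\alpha'$ on $(Z,B)$, then $H\alpha\sim h\alpha'$ on $(Z',B')$, where
$$
Z'=J^+(Z),\qquad B'=J^+(B)\cup Z\cup J^+(\varphi_R(Z)).
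$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:support}, the operators $H$, $h$ and $Hh$ induce maps $\A_Z/\A_B\to\A_{Z'}/\A_{B'}$. The operators $1$, $Q$ and $HQ$ induce zero. So do $P$ and $Ph$, because $x\preceq p$ with $p$ critical implies $\varphi_R(x)\preceq p$. Hence the maps induced by $H$ and $h$ anticommute with $d$. They agree on cohomology, since
\[
d(Hh)-(Hh)d=(1-P)h-H(1-Q)=h-H-Ph+HQ .\qedhere
\]
\end{proof}

\begin{lemma}[Outgoing edge]\label{lem:output}
Let $\alpha\sim\alpha'$ on $(Z,B)$ and $p\in\Crit(f)$. If $Z\cap J^-(p)$ is a compact subset of $V_p^-\setminus B$, then $\int_{V_p^-}(P\alpha-\alpha')$ is exponentially small.
\end{lemma}

\begin{proof}
By \eqref{eqn:homotopy} and Lemma \ref{lem:support}, we have $P\alpha-\alpha'=d\beta+\gamma$ with $\beta\in\A_{J^+(Z)}$ and $\gamma\in\A_{J^+(B)}$. The compact set $J^-(p)$ contains $V_p^-$. By the hypothesis and \eqref{eqn:order}, it misses $\Sigma(\gamma)$ and meets $\Sigma(\beta)$ in a compact subset of $V_p^-$. Take $\chi\in C_c^\infty(V_p^-)$ equal to $1$ near this subset. Since $\int_{V_p^-}d(\chi\beta)=0$,
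$$
\int_{V_p^-}(P\alpha-\alpha')=\int_{V_p^-}\big(d((1-\chi)\beta)+\gamma\big).
$$
The integrand is uniformly exponentially small, and $V_p^-$ has finite volume.
\end{proof}

Let $q$ be a critical point of index $r$. Identify a tubular neighborhood of $V_q^+$ with $V_q^+\times\real^r$, with coordinates $(x,y)$, so that $dy=dy_1\wedge\dots\wedge dy_r$ is a positive multiple of $\vol_q$. (For $r=0$, read $dy=\pm1$ accordingly.) Take $\eta\in C_c^\infty(\real^r)$ with $\eta(0)>0$ and $\int\eta=1$. For $\chi\in C_c^\infty(V_q^+)$ equal to $1$ near $q$, define the truncated Thom form
$$
\tau_q=\chi(x)\,\lam^r\eta(\lam y)\,dy .
$$
It is moderate, with $\Sigma(\tau_q)\subset\supp\chi$ and $\Sigma(d\tau_q)\subset\supp d\chi$.

\begin{lemma}[Incoming edges]\label{lem:input}
For large $\lam$ the map $\Phi$ is invertible. For every choice of $\chi$ we have $\phi(q)-P\tau_q\in\A_\emptyset$, and
$$
\phi(q)\sim\tau_q\quad\text{on }\big(J^+(q),\,J^+(\supp d\chi)\big).
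$$
\end{lemma}

\begin{proof}
Call this pair $(Z,B)$. Since $\tau_q-P\tau_q=dH\tau_q+Hd\tau_q$, Lemma \ref{lem:support} gives $P\tau_q\sim\tau_q$ on $(Z,B)$.

Let $\deg p=r$. Then $Z\cap J^-(p)$ is empty if $p\ne q$, and is $\{q\}$ if $p=q$. Also $q\notin B$, and $y$ is an oriented chart of $V_q^-$ near $q$. Hence $\int_{V_p^-}\tau_q=\delta_{pq}$ for large $\lam$, and Lemma \ref{lem:output} with $\alpha=\alpha'=\tau_q$ gives $\Phi(P\tau_q)=q+O(e^{-c\lam})$.

By the dimension count in Theorem \ref{thm:classical}(1), the moderate families $P\tau_q$ therefore form a basis of $\Omega^*_{f,<1}$. In this basis $\Phi$ and its inverse have matrix $1+O(e^{-c\lam})$, and the claims follow.
\end{proof}

\subsection{Computation of the integral}\label{sec:computation}

Fix a generic $\vec f$, a tree $T$ and critical points $\vec q$. We compare the coefficients of $p=q_{0k}$ in Theorem \ref{thm:main}. Suppose first that $T$ has a vertex. The output form has degree $\sum_i\deg q_{i(i+1)}-\dim\mathbf S(T)$, so both coefficients vanish unless $\delta(T,\vec q)=0$. We assume this.

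\subsubsection{Generalized trees}
Choose $x_v\in M$ and $t_v\in\simplex_v$ for each vertex. As before, an edge $e$ starts at $a_e=x_v$ if it leaves $v$, and ends at $b_e=\sigma_{t_{v,j}}(x_v)$ if it is the $j$-th input of $v$. The free ends are placed at $\vec q$. We call these data a \emph{generalized tree} if $a_e\preceq b_e$ for every edge, in the order defined by $f_e$.

\begin{lemma}\label{lem:trees}
The generalized trees are exactly the points of $\moduli$. They are transverse and finite in number. They have $t_v\notin\partial\simplex_v$ at each vertex, and $a_e\ne b_e$ on each internal edge.
\end{lemma}

\begin{proof}
Cut a generalized tree at each internal edge for which $b_e$ is not on the forward orbit of $a_e$. By \eqref{eqn:order}, such an edge has $a_e\in V_{p'}^-$ and $b_e\in V_{p''}^+$ with $p'\preceq p''$. Take $p'$ and $p''$ as the new free ends. On an incoming edge, replace the free end $q$ by the critical point $q'\succeq q$ with $b_e\in V_{q'}^+$. Treat the outgoing edge symmetrically.

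Each piece is now a gradient tree with jumping for a subsequence of $\vec f$, so its expected dimension is nonnegative. However, each cut lowers the total expected dimension by $1+\deg p''-\deg p'\ge1$, and each nontrivial replacement lowers it by at least $1$. The total was $0$, so neither occurred. Thus the tree comes from $\moduli$. Genericity gives transversality and $t_v\notin\partial\simplex_v$. It also gives $a_e\ne b_e$ on internal edges, since otherwise we could take $\ell_e=0$.

In particular $a_e$ is a regular point of $f_e$ on each internal edge. So the equation $f_e(\varphi_{\ell_e}(a_e))=f_e(b_e)$ determines $\ell_e$ as a continuous function of the generalized tree. Generalized trees form a compact set by Lemma \ref{lem:distance}. Hence $\moduli$ is compact, and it is discrete by transversality.
\end{proof}

\subsubsection{Replacing $H$ by $h$}
Choose $R$ larger than all lengths $\ell_e$ in these finitely many trees. For each incoming edge $e$, with free end $q$, choose the cutoff $\chi_e$ in $\tau_q$ to equal $1$ near $q$ and near the backward orbit of $b_e$, for each of these trees.

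Let $\alpha_T$ be the form obtained at the root from the inputs $\phi(q_{i(i+1)})$, using $\mu_v$ at the vertices and $H$ on the internal edges. The coefficient we want is $\int_{V_p^-}P\alpha_T$. Define $\tau_T$ in the same way from the inputs $\tau_{q_{i(i+1)}}$, with $h$ in place of $H$. Lemmas \ref{lem:input}, \ref{lem:vertex} and \ref{lem:edge}, applied from the incoming edges to the root, give $\alpha_T\sim\tau_T$ on a pair $(Z,B)$.

By the definition of the pairs in those lemmas, $Z\cap J^-(p)$ is the set of root positions of generalized trees. It is thus a finite subset of $V_p^-$. A point of $B\cap J^-(p)$ would be the root of a generalized tree with one of the following defects:
\begin{enumerate}
\item $t_v\in\partial\simplex_v$ at a vertex, or $a_e=b_e$ on an internal edge;
\item $\varphi_R(a_e)\preceq b_e$ on an internal edge;
\item $x\preceq b_e$ for some $x\in\supp d\chi_e$, on an incoming edge.
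\end{enumerate}
Lemma \ref{lem:trees} excludes (1). The choice of $R$ gives $f_e(\varphi_R(a_e))>f_e(b_e)$, which excludes (2). In (3) we would have $q\preceq x\preceq b_e$ with $b_e\in V_q^+$, so $x$ would be $q$ or lie on the backward orbit of $b_e$. The choice of $\chi_e$ excludes this. Therefore Lemma \ref{lem:output} applies, and
\begin{equation}\label{eqn:replacement}
\int_{V_p^-}P\alpha_T=\int_{V_p^-}\tau_T+O(e^{-c\lam}).
\end{equation}

\subsubsection{The intersection number}
Let $\mathbf S_R\subset\mathbf S(T)$ be the compact set where all $\ell_e\le R$. By construction $\tau_T=\int_{\mathbf S_R}\omega_s\,ds$, where $\omega_s$ results from applying the three rules of Definition \ref{def:sign}, with parameters $s=(t,\ell)$, to the Thom forms. Up to a sign depending on degrees, each rule pulls back by $(t,x)\mapsto(\sigma_{t_j}x)_j$ or by $(\ell,x)\mapsto\varphi_{-\ell}(x)$, and takes the coefficient of the volume form of its parameters. These maps compose to $\ev$. Hence
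$$
\int_{V_p^-}\tau_T=\int_{\mathbf S_R\times V_p^-}ds\wedge\omega_s,\qquad ds\wedge\omega_s=\pm\ev^*\big(\tau_{q_{(k-1)k}}\times\dots\times\tau_{q_{01}}\big),
$$
with a constant sign.

The map $\ev$ extends continuously to the compact set $\mathbf S_R\times J^-(p)$. There the preimage of $\prod_e\supp\chi_e$ consists of generalized trees, so it equals $\moduli$. For large $\lam$ the integrand is therefore supported in arbitrarily small neighborhoods of the points $\Gamma\in\moduli$, which are interior points of $\mathbf S_R\times V_p^-$.

Near such a $\Gamma$ all the cutoffs equal $1$. By transversality, the normal coordinates $y_e\in\real^{r_e}$ of the incoming edges pull back to a chart centered at $\Gamma$. In this chart the integrand is $\pm\bigwedge_e\lam^{r_e}\eta(\lam y_e)\,dy_e$. Its integral is exactly $\pm1$, with the sign that the integrand has at $\Gamma$. At $\Gamma$ each $\tau_q$ is a positive multiple of $\vol_q$, so this sign is $\sgn\Gamma$. Thus, for large $\lam$,
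$$
\int_{V_p^-}\tau_T=\sum_{\Gamma\in\moduli}\sgn\Gamma .
$$
Together with \eqref{eqn:replacement}, this proves the formula in Theorem \ref{thm:main} when $T$ has a vertex.

\subsubsection{The differential and the $A_\infty$ relations}
For the tree without vertices, let $q,p\in\Crit(f)$ have indices $r$ and $r+1$. By Lemma \ref{lem:input}, $d\phi(q)-Pd\tau_q\in\A_\emptyset$. No critical point lies strictly between $q$ and $p$, so the compact set $\supp d\chi\cap J^-(p)$ lies in $V_p^-$. Lemma \ref{lem:output}, with $\alpha=\alpha'=d\tau_q$ on $(\supp d\chi,\emptyset)$, gives
$$
\int_{V_p^-}d\phi(q)=\int_{V_p^-}d\chi\wedge\lam^r\eta(\lam y)\,dy+O(e^{-c\lam}).
$$
The last integrand is supported near compact segments of the finitely many flow lines from $q$ to $p$. Along each segment $(f,y)$ is a chart of $V_p^-$, by the Morse--Smale condition, and $\chi$ passes from $1$ to $0$ as $f$ increases. By Fubini's theorem each line contributes the sign of $-df\wedge\vol_q$, as required.

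Finally, transport the $A_\infty$ relations for the $m_k(\lam)$ by $\Phi$. The coefficient of each power of $u$ is a finite quadratic identity among the matrix entries of the tree operations. Subsequences of a generic sequence are generic, so all these entries converge. Letting $\lam\to\infty$ gives the relations for the $\morseprod{k}$, and completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{scattering}
Kwokwai Chan, N.~C. Leung and Z.~N. Ma, \emph{Scattering diagrams from asymptotic analysis on Maurer--Cartan equations}, arXiv:1807.08145.

\bibitem{CLM}
Kaileung Chan, N.~C. Leung and Z.~N. Ma, \emph{Fukaya's conjecture on Witten's twisted $A_\infty$-structures}, arXiv:1401.5867.

\bibitem{CLMY}
O.~Chekeres, A.~Losev, P.~Mnev and D.~R. Youmans, \emph{Two field-theoretic viewpoints on the Fukaya--Morse $A_\infty$ category}, arXiv:2112.12756.

\bibitem{DR}
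N.~V. Dang and G.~Rivi\`ere, \emph{Pollicott--Ruelle spectrum and Witten Laplacians}, arXiv:1709.04265.

\bibitem{fukaya}
K.~Fukaya, \emph{Multivalued Morse theory, asymptotic analysis and mirror symmetry}, Graphs and patterns in mathematics and theoretical physics, Proc. Sympos. Pure Math. \textbf{73}, Amer. Math. Soc., 2005, 205--278.

\bibitem{GJP}
E.~Getzler, J.~D.~S. Jones and S.~Petrack, \emph{Differential forms on loop spaces and the cyclic bar complex}, Topology \textbf{30} (1991), 339--371.

\bibitem{HL}
F.~R. Harvey and H.~B. Lawson, Jr., \emph{Finite volume flows and Morse theory}, Ann. of Math. (2) \textbf{153} (2001), 1--25.

\bibitem{HS1}
B.~Helffer and J.~Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations \textbf{9} (1984), 337--408.

\bibitem{HS4}
B.~Helffer and J.~Sj\"ostrand, \emph{Puits multiples en m\'ecanique semi-classique IV: \'etude du complexe de Witten}, Comm. Partial Differential Equations \textbf{10} (1985), 245--340.

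\bibitem{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Homological mirror symmetry and torus fibrations}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 203--263.

\bibitem{laudenbach}
F.~Laudenbach, \emph{On the Thom--Smale complex}, appendix to J.-M. Bismut and W.~Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}, Ast\'erisque \textbf{205} (1992).

\bibitem{LNV}
D.~Le~Peutrec, F.~Nier and C.~Viterbo, \emph{Precise Arrhenius law for $p$-forms: the Witten Laplacian and Morse--Barannikov complex}, arXiv:1105.6007.

\bibitem{Ma}
Z.~N. Ma, \emph{Fukaya's conjecture on $S^1$-equivariant de Rham complex}, arXiv:1901.09708.

\bibitem{minervini}
G.~Minervini, \emph{A current approach to Morse and Novikov theories}, Rend. Mat. Appl. (7) \textbf{36} (2015), 95--195.

\bibitem{witten}
E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

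\end{thebibliography}

\end{document}
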